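\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[A conservation law for Willmore tori]
{A conservation law for Willmore tori in the $4$--sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Willmore surfaces are the critical points of the conformally invariant
energy $\int H^2$. In genus zero they were classified by Bryant
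\cite{Bryant} in $S^3$, and by Ejiri \cite{Ejiri} and Montiel
\cite{Montiel} in $S^4$. Each of them is an inverted minimal surface
with planar ends or comes from a rational curve in $\CP^3$ by twistor
projection. The underlying reason is that certain holomorphic
differentials attached to the surface must vanish on the sphere.

On a torus these differentials are merely constant, and there are
Willmore tori of neither kind, for instance among Pinkall's Hopf tori
\cite{Pinkall}. Leschke, Pedit and Pinkall \cite{LPP} discovered that a
topological hypothesis restores the genus zero picture, much as nonzero
degree forces a harmonic torus in $S^2$ to be holomorphic or
antiholomorphic \cite{EW}.

\begin{theorem*}[\cite{LPP}]
A Willmore torus $f:T^2\to S^4$ whose normal bundle has nonzero degree
arises by twistor projection from an elliptic curve in $\CP^3$, or by
inversion from a minimal torus in $\R^4$ with planar ends.
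\end{theorem*}

We are aware of three earlier proofs. The original one studies the
monodromy of a family of flat connections. It controls the eigenvalues
by the quaternionic Pl\"ucker formula \cite{FLPP}, and then follows
parallel sections as the spectral parameter tends to zero. Bohle
\cite{Bohle} extended this method to constrained Willmore tori. The
shortest proof, due to Leschke and Pedit \cite{LP}, iterates the
B\"acklund transformation and shows by a telescoping energy estimate,
modelled on Wolfson's \cite{Wolfson}, that the resulting sequence of
Willmore surfaces terminates. To build the sequence they have to show
that each transform is again Willmore and that its mean curvature
spheres extend across its branch points. This requires a second kind of
transformation, the $1$--step B\"acklund transformation.

The purpose of this note is to replace these constructions by one
pointwise identity. A Willmore surface in $S^4$ carries a holomorphic
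cubic differential $\Theta\,dz^3$ and a quartic differential
$\Xi\,dz^4$ which need not be holomorphic. A few lines of matrix algebra
show that
\[
\Xi_{\bar z}=3\rho\,\Theta\,,
\]
where the integral of $\rho$ is $\pi$ times the normal bundle degree
$v$. On a torus $\Theta$ is constant, so integration gives $v\,\Theta=0$.
Once $\Theta$ vanishes, a degree count of the kind used in genus zero
finishes the proof. No spectral parameter, Pl\"ucker formula or sequence
of surfaces is needed. As in \cite{LPP}, branch points are allowed
provided the mean curvature sphere congruence extends smoothly across
them.

Most of the ingredients are old. The quaternionic setting is that of
\cite{BFLPP}. The degree count in Section~\ref{s:prelim} is a genus one
version of \cite[Theorem 2.1]{LPP}, and we include its proof. The
differentials $\Theta$ and $\Xi$ are the quaternionic counterparts of
Montiel's cubic form and Bryant's quartic form, and it is known that the
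quartic form is holomorphic when the cubic form vanishes
\cite{Montiel}, \cite{MR}. Our contribution is to identify the factor
between $\Xi_{\bar z}$ and $\Theta$ as a curvature form and to integrate
it. We have not found this argument in the literature.

\section{Preliminaries and a degree count}\label{s:prelim}

We first recall the description of Willmore surfaces in
\cite[Sections 5 and 6]{BFLPP}; see \cite[Section 2]{LP} for the branched
case. Let $T^2=\C/\Gamma$, with coordinate $z=x+iy$ and $*dz=i\,dz$. A
nonconstant conformal map $f:T^2\to S^4=\HP^1$ is a quaternionic line
subbundle $L$ of $V=T^2\times\HH^2$, with derivative
\[
\delta=(d|_L \bmod L)\in\Omega^1(\Hom(L,V/L))\,.
\]
The annihilator $L^\perp\subset V^*$ defines the dual map $f^\perp$.

A section $S$ of $\End(V)$ with $S^2=-1$ splits the trivial connection
as $d=\hat\nabla+A+Q$, where $\hat\nabla S=0$ and
\begin{equation}\label{e:types}
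*A=SA=-AS\,,\qquad *Q=-SQ=QS\,,\qquad dS=2(*Q-*A)\,.
\end{equation}
It is the \emph{mean curvature sphere congruence} of $f$ if
\begin{equation}\label{e:mcs}
SL=L\,,\qquad *\delta=S\delta=\delta S\,,\qquad
\im A\subset L\subset\ker Q\,.
\end{equation}
Every conformal immersion has such an $S$. If $f$ has branch points, the
existence of a smooth $S$ is part of the definition of a Willmore
surface. The Willmore equation is
\begin{equation}\label{e:willmore}
d*A=0\,.
\end{equation}
The normal bundle of $f$ is the bundle of homomorphisms $L\to V/L$ which
anticommute with $S$, and $v$ denotes its degree. This is all that we
take from the theory of Willmore surfaces.

It is convenient to rewrite these equations in terms of complex
matrices. Right multiplication by $i$ turns $V$ into $T^2\times\C^4$,
and all ranks and traces below are complex. Let $V_\pm$ be the
$\pm i$--eigenbundles of $S$. They have rank two, and $L$ is the sum of
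the complex line bundles $L_\pm=L\cap V_\pm$. Write
\[
\hat\nabla=D\,dz+\bar D\,d\bar z\,,\qquad
A=a\,dz+\bar a\,d\bar z\,,\qquad Q=q\,dz+\bar q\,d\bar z\,,
\]
so that
\begin{equation}\label{e:d}
\partial_z=D+a+q\,,\qquad \partial_{\bar z}=\bar D+\bar a+\bar q\,.
\end{equation}
Right multiplication by $j$ is antilinear. It interchanges $V_+$ with
$V_-$, $L_+$ with $L_-$, and $D,a,q$ with $\bar D,\bar a,\bar q$. In
particular $\deg V_-=-\deg V_+$ and $\deg L_-=-\deg L_+$. The normal
bundle is $\Hom_\C(L_-,V_+/L_+)$, and therefore
\begin{equation}\label{e:v}
v=\deg V_+=-\deg V_-\,.
\end{equation}

The operators $D$ and $\bar D$ preserve $V_\pm$, and we use $\bar D$ to
make $V_\pm$ holomorphic bundles. By \eqref{e:types} the other terms in
\eqref{e:d} are off--diagonal:
\[
a,\bar q:V_-\to V_+\,,\qquad q,\bar a:V_+\to V_-\,,
\]
each being zero on the other summand. By \eqref{e:mcs} we have
$\im a\subset L_+\subset\ker q$. Hence
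\begin{equation}\label{e:qa}
qa=0\,,\qquad \operatorname{rank}a\le1\,,\qquad
\operatorname{rank}q\le 1\,.
\end{equation}

We let $D$ and $\bar D$ act on endomorphisms by commutator, and put
$R=[\bar D,D]$. The diagonal blocks of the equation
$[\partial_{\bar z},\partial_z]=0$ are
\begin{equation}\label{e:R}
R|_{V_+}=a\bar a-\bar qq\,,\qquad R|_{V_-}=q\bar q-\bar aa\,,
\end{equation}
and its off--diagonal blocks are $\bar Da=D\bar q$ and
$\bar Dq=D\bar a$. The Willmore equation \eqref{e:willmore} reads
\[
0=a_{\bar z}+\bar a_z=\bar Da+[\bar a,a]+D\bar a+[a,\bar a]
=\bar Da+D\bar a\,.
\]
The last two terms lie in different blocks, so both vanish. Thus $a$ and
$q$ are holomorphic:
\begin{equation}\label{e:hol}
\bar Da=0\,,\qquad \bar Dq=0\,.
\end{equation}
The curvature of $\hat\nabla$ is $2iR\,dx\wedge dy$, so \eqref{e:v},
\eqref{e:R} and the Chern--Weil formula give
\begin{equation}\label{e:chern}
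\pi v=\int_{T^2}\rho\,dx\,dy\,,\qquad\text{where}\quad
\rho=\tr(q\bar q)-\tr(a\bar a)\,.
\end{equation}

If a holomorphic line subbundle $E\subset V_\pm$ is preserved by $R$,
then the bundle map
\[
\delta_E:E\to V_\pm/E\,,\qquad \varphi\mapsto D\varphi \bmod E\,,
\]
is holomorphic, because $\bar DD\varphi=R\varphi$ lies in $E$ whenever
$\varphi$ is a local holomorphic section of $E$. This applies to $L_+$.
Indeed, for $\psi\in\Gamma(L_+)$ the relation $*\delta=\delta S$ says
that $\psi_{\bar z}=\bar D\psi+\bar a\psi$ lies in $L$. So $\bar D$
preserves $L_+$, and by \eqref{e:R} so does $R$. Moreover
$\psi_z=D\psi$, which gives $\delta\psi=\delta_{L_+}\psi\,dz$. Since $f$
is nonconstant, the holomorphic map $\delta_{L_+}$ has only finitely many
zeros.

\begin{theorem}\label{t:count}
Suppose that $v\neq0$ and $aq=0$. Then $a\equiv0$, or $q\equiv0$, or
there is a point $\infty\in\HP^1$ such that $S\infty=\infty$ and
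$A\infty=0$ on all of $T^2$.
\end{theorem}

\begin{proof}
Assume that neither $a$ nor $q$ vanishes identically. By \eqref{e:qa} and
\eqref{e:hol}, the image of $q$ extends across the zeros of $q$ to a
holomorphic line subbundle $E\subset V_-$. We have $aE=0$ because $aq=0$,
and hence $R$ preserves $E$ by \eqref{e:R}. This gives a cycle of
holomorphic maps of line bundles
\[
L_+\xrightarrow{\ \delta_{L_+}\ }V_+/L_+\xrightarrow{\ q\ }E
\xrightarrow{\ \delta_E\ }V_-/E\xrightarrow{\ a\ }L_+\,.
\]
A nonzero holomorphic map of line bundles cannot lower the degree. If
$\delta_E\not\equiv0$, all four bundles therefore have the same degree.
Then $\deg V_+=\deg V_-$, and $v=0$ by \eqref{e:v}.

So $\delta_E\equiv0$. For $\varphi\in\Gamma(E)$ we now obtain from
\eqref{e:d}
\[
\varphi_z=D\varphi\in E\,,\qquad
\varphi_{\bar z}=\bar D\varphi+\bar q\varphi\in E\oplus Ej\,,
\]
where we used $\im\bar q=(\im q)j$. Thus the quaternionic line
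$\infty=E\oplus Ej$ is constant. It is preserved by $S$, and $A$
vanishes on it because $aE=\bar aE=0$.
\end{proof}

\section{The conservation law}

It remains to see why $aq$ should vanish. Put $a'=Da$ and $q'=Dq$, and
define two functions on $T^2$ by
\[
\Theta=\tr(qa')\,,\qquad \Xi=\tr(q'a')\,.
\]

\begin{lemma}\label{l:law}
With $\rho$ as in \eqref{e:chern},
\[
\Theta_{\bar z}=0\qquad\text{and}\qquad \Xi_{\bar z}=3\rho\,\Theta\,.
\]
\end{lemma}

\begin{proof}
An endomorphism $b$ of rank at most one satisfies $bXb=\tr(bX)\,b$ for
every endomorphism $X$. We apply this to $a$ and $q$. Differentiating
$qa=0$ gives $q'a=-qa'$, and hence
\begin{equation}\label{e:alg}
\tr(q'a)=-\Theta\,,\qquad aqa'=-aq'a=\Theta a\,,\qquad
q'aq=-qa'q=-\Theta q\,.
\end{equation}
By \eqref{e:hol} we have $\bar Da'=[R,a]$ and $\bar Dq'=[R,q]$. Using
\eqref{e:R} and $qa=0$, we find
\begin{align*}
\bar Da'&=(a\bar a-\bar qq)a-a(q\bar q-\bar aa)
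=2\tr(a\bar a)\,a-aq\bar q\,,\\
\bar Dq'&=(q\bar q-\bar aa)q-q(a\bar a-\bar qq)
=2\tr(q\bar q)\,q-\bar aaq\,.
\end{align*}
The first line and $qa=0$ give $\Theta_{\bar z}=\tr(q\,\bar Da')=0$. The
two lines together with \eqref{e:alg} give
\begin{align*}
\Xi_{\bar z}&=\tr\big((\bar Dq')\,a'\big)+\tr\big(q'\,\bar Da'\big)\\
&=2\Theta\tr(q\bar q)-\tr(\bar a\,aqa')
-2\Theta\tr(a\bar a)-\tr(q'aq\,\bar q)\\
&=2\Theta\tr(q\bar q)-\Theta\tr(a\bar a)
-2\Theta\tr(a\bar a)+\Theta\tr(q\bar q)\\
&=3\rho\,\Theta\,.\qedhere
\end{align*}
\end{proof}

\begin{rem}
From $S_z=2i(q-a)$ one obtains $8\,\Xi=\tr(S_{zz}^2)$, which is the
analogue of Bryant's expression for his quartic form in terms of the
conformal Gau{\ss} map. The idea of looking for a conservation law came
from the formal diagonalization of flat connections used in the theory
of harmonic tori \cite{BFPP}, which suggests that the normal curvature
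form is exact when $\Theta$ has no zeros. Neither observation is used
below.
\end{rem}

\section{Tori with nonzero normal bundle degree}

We can now prove the theorem of the introduction in its precise form.
We say that a (possibly branched) minimal surface $g$ in $\R^4$, defined
on a punctured torus, has \emph{planar ends} if $g_z\,dz$ has a pole
without residue at each puncture. A double pole without residue is an
embedded planar end.

\begin{theorem}\label{t:main}
Let $f:T^2\to S^4$ be a Willmore torus with normal bundle degree
$v\neq0$. Then one of the following holds.
\begin{enumerate}
\item One of $f$ and $f^\perp$ is the twistor projection of a holomorphic
curve $T^2\to\CP^3$.
\item There is a point $\infty\in S^4$ such that $f^{-1}(\infty)$ is
finite and $f$ is a minimal surface with planar ends in
$\R^4=S^4\setminus\{\infty\}$. The ends at which $f$ is immersed are
embedded.
\end{enumerate}
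\end{theorem}

\begin{proof}
By Lemma~\ref{l:law} the function $\Theta$ is holomorphic on $T^2$, hence
constant. The same lemma, \eqref{e:chern} and Stokes' theorem give
\[
3\pi v\,\Theta=\int_{T^2}\Xi_{\bar z}\,dx\,dy=0\,,
\]
so $\Theta=0$. The endomorphism $aq'$ has image in $L_+$, so it acts on
$L_+$ as multiplication by its trace, which is $-\Theta=0$. For
$\psi\in\Gamma(L_+)$, differentiating $q\psi=0$ now gives
\[
aq\,D\psi=-aq'\psi=0\,.
\]
Away from the finitely many zeros of $\delta_{L_+}$, a nonvanishing local
section $\psi$ of $L_+$ and its derivative $D\psi$ span $V_+$. Hence
$aq=0$, and Theorem~\ref{t:count} applies. We go through its three cases.

If $a\equiv0$, then $\partial_{\bar z}=\bar D+\bar q$ preserves $L_+$.
So $L_+$ is a holomorphic curve in $\CP^3$, and its twistor projection is
$L_+\HH=L$.

If $q\equiv0$, then $\partial_{\bar z}=\bar D+\bar a$ preserves the
bundle of hyperplanes $L_+\oplus V_-$, which contains $L$. Its
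annihilator is therefore a holomorphic curve in the dual $\CP^3$, and is
contained in the annihilator of $L$. Identifying $(\HH^2)^*$ with
$(\C^4)^*$ by taking complex parts, we see that this curve projects to
$f^\perp$.

Suppose finally that $S\infty=\infty$ and $A\infty=0$. The constant line
$\infty$ is preserved by $\hat\nabla=\frac12(d-S\circ d\circ S)$, so
$\infty_+=\infty\cap V_+$ is a holomorphic subbundle of $V_+$. The
projection $L_+\to V_+/\infty_+$ is holomorphic and vanishes exactly on
$f^{-1}(\infty)$. Since $f$ is nonconstant, this set is finite.

Choose a basis $e_1,e_2$ of $\HH^2$ with $\infty=e_1\HH$. Away from
$f^{-1}(\infty)$ the bundle $L$ is spanned by $\psi=e_1g+e_2$, where the
conformal map $g$ into $\HH=\R^4$ is the stereographic image of $f$. The
form $*d\psi-S\,d\psi$ takes values in $\infty$, and also in $L$ because
$*\delta=S\delta$. Hence it is zero. Since $Q\psi=0$ and $A\psi=Ae_2$,
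the formula for $dS$ in \eqref{e:types} yields
\[
e_1*dg=S\,d\psi=d(S\psi)+2*Ae_2\,.
\]
By \eqref{e:willmore} the last term is a smooth closed form on the whole
torus. So $*dg$ is closed and has zero period around each point of
$f^{-1}(\infty)$. In particular $g$ is harmonic, hence minimal, and
$g_z\,dz$ has no residues.

Let $p\in f^{-1}(\infty)$, and let $m\geq1$ be the order of the zero of
$L_+\to V_+/\infty_+$ at $p$. Near $p$ the bundle $L$ is spanned by
$e_1+e_2g^{-1}$, so $|g|^{-1}$ is comparable to $|z-p|^m$. As $g$ is
harmonic, $g_z\,dz$ has a pole of order $m+1$ at $p$. If $f$ is immersed
at $p$, then $m=1$ and the end is embedded.
\end{proof}

\begin{rem}
Lemma~\ref{l:law} is local and holds on a Willmore surface of any genus.
In genus at least two, however, a nonzero holomorphic cubic differential
has zeros, and dividing by $\Theta$ before integrating produces residues.
The argument therefore does not decide the conjecture made in \cite{LPP}
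for surfaces of higher genus.
\end{rem}

\end{document}
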